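\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}

\newcommand{\SL}{{\rm SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diff}{{\rm d}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Hc}{\mathscr{H}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of the local limit theorem on $\SL_2(\C)$]{Random walks on $\SL_2(\C)$: a short proof of the local limit theorem}
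\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Local Limit Theorem of Dinh, Kaufmann and Wu for the norm cocycle of a non-elementary random walk on $\SL_2(\C)$ with a finite second moment. It rests on one contraction estimate, obtained by comparing volumes in $\C^2$, and uses no Sobolev spaces, potential theory or perturbation theory of operators. The same estimate yields their Berry-Esseen bounds and their Local Limit Theorem for the coefficients. For the latter, the moment condition drops from order three to order two.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} products of random matrices, local limit theorem, Berry-Esseen bound, Doeblin-Fortet inequality.

\medskip

\noindent\textbf{Mathematics Subject Classification 2020:} \texttt{60B15, 60B20, 60F05}.

\setcounter{tocdepth}{1}
\tableofcontents

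\section{Introduction}

Products of independent random matrices obey many of the limit laws of sums of independent random variables. The books \cite{BL85,BQ16b} present this theory. Its finer results usually assume an exponential moment, which is far more than the scalar case requires. This paper is about $G:=\SL_2(\C)$, where the optimal statements are known, and its purpose is to prove them by elementary means.

Fix a probability measure $\mu$ on $G$. Let $g_1,g_2,\ldots$ be independent matrices of law $\mu$, and put $S_n:=g_n\cdots g_1$ and $S_0:={\rm id}$. The group $G$ acts on the complex projective line $\P^1$, and the growth of vectors is recorded by the \textit{norm cocycle}
$$\sigma(g,x)=\sigma_g(x):=\log\frac{\|gv\|}{\|v\|},\qquad x=[v]\in\P^1 .$$
Vectors carry the hermitian norm and matrices the operator norm. The \textit{moment of order $p$} of $\mu$ is $\int\log^p\|g\|\,\diff\mu(g)$. If the first moment is finite, so is the \textit{Lyapunov exponent} $\gamma:=\lim\frac1n\E\log\|S_n\|$.

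The measure $\mu$ is \textit{non-elementary} when $\supp\mu$ generates an unbounded semigroup and leaves no non-empty finite subset of $\P^1$ invariant. By a theorem of Furstenberg, exactly one probability measure $\nu$ on $\P^1$ is then \textit{stationary}, meaning that $\int g_*\nu\,\diff\mu(g)=\nu$.

Our main goal is a new proof of the first main theorem of Dinh-Kaufmann-Wu \cite{DKW23}.

\begin{mainthm}[Local Limit Theorem for the norm cocycle]\label{thm:LLT}
Let $\mu$ be a non-elementary probability measure on $\SL_2(\C)$ with a finite second moment. There is a number $a>0$ such that every compactly supported continuous function $f$ on $\R\times\P^1$ satisfies
$$\lim_{n\to\infty}\ \sup_{(t,x)\in\R\times\P^1}\Big|\sqrt{2\pi n}\,a\,\E f\big(t+\sigma(S_n,x)-n\gamma,S_nx\big)-e^{-\frac{t^2}{2a^2n}}\int f(s,z)\,\diff s\,\diff\nu(z)\Big|=0.$$
\end{mainthm}

Here $a^2$ is the variance in the Central Limit Theorem of Benoist-Quint \cite{BQ16a}, which we reprove for $\SL_2(\C)$ along the way. Under an exponential moment, the Local Limit Theorem (LLT) is due to Le Page \cite{LP82} in every dimension. Recent extensions deal with operator norms without proximality \cite{GQX26}, reducible walks with an exponential moment \cite{BM26}, and bounded matrices with varying laws \cite{Haf26}.

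Under a second moment, the only earlier proof that we know is that of \cite{DKW23}. It starts from a spectral gap on the Sobolev space $W^{1,2}$ \cite{DKW21} and applies perturbation theory. Eigenvalues of modulus one are excluded using the values of Sobolev functions outside polar sets. Uniform estimates are then recovered in a further Banach space, built with the Moser-Trudinger inequality. We need none of these steps, and Theorem \ref{thm:LLT} is completely proved by the end of Section \ref{sec:LLT}.

The other three main theorems of \cite{DKW23} follow with little extra work. For non-zero $v,w\in\C^2$, write
$$Z_n(v,w):=\log\frac{|\langle S_nv,w\rangle|}{\|v\|\|w\|}\in[-\infty,\infty).$$

\begin{mainthm}[Local Limit Theorem for the matrix coefficients]\label{thm:coeff}
Let $\mu$, $a$ and $f$ be as in Theorem \ref{thm:LLT}, and set $f(-\infty,\cdot):=0$. Then
$$\lim_{n\to\infty}\ \sup_{t,v,w}\Big|\sqrt{2\pi n}\,a\,\E f\big(t+Z_n(v,w)-n\gamma,S_n[v]\big)-e^{-\frac{t^2}{2a^2n}}\int f(s,z)\,\diff s\,\diff\nu(z)\Big|=0.$$
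\end{mainthm}

In \cite{DKW23} this conclusion requires a third moment.

\begin{mainthm}[Berry-Esseen bounds]\label{thm:BE}
Assume in addition that $\mu$ has a finite third moment. There is a constant $C$, depending only on $\mu$, with the following property. If $X_n$ is either $\sigma(S_n,x)$ or $Z_n(v,w)$, then for all intervals $J\subset\R$ and all $n\geq1$,
$$\Big|\Prob\Big(\frac{X_n-n\gamma}{\sqrt n}\in J\Big)-\frac1{\sqrt{2\pi}\,a}\int_Je^{-\frac{s^2}{2a^2}}\,\diff s\Big|\leq\frac C{\sqrt n}.$$
\end{mainthm}

For the norm cocycle, Cai-Shao-Xiao-Zhang \cite{CSXZ26} recently extended this bound to all dimensions by Stein's method.

\medskip

The key to all three theorems is the estimate
\begin{equation}\label{eq:intro}
\E\big|\sigma_g(S_nx)-\sigma_g(S_ny)\big|\leq C\,\theta^n\,\frac{(1+\log\|g\|)^2}{(1+|\log d(x,y)|)^{1/2}},
\end{equation}
where $\theta<1$ and $d$ is the distance on $\P^1$. The right-hand side decays exponentially in $n$, and it is integrable in $g$ under a second moment. This suggests measuring the regularity of a function $u$ by the decay of $\E|u(S_nx)-u(S_ny)|$. For the resulting semi-norm, the Doeblin-Fortet inequality is immediate and compactness comes from the Arzel\`a-Ascoli theorem. No eigenvalue or spectral projection has to be constructed.

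Several ingredients come from earlier work. The use of $L^2(\C^2)$ goes back to Furstenberg's proof that $\gamma>0$ \cite{Fur63}; see also \cite{BG06}. It plays the role of the contraction on $L^2$ forms in \cite{DKW21,DKW23}, and Becker-Breuillard \cite{BB25} also derive anti-concentration from gaps of this kind. Cuny-Dedecker-Jan \cite[Proposition 3]{CDJ17} proved polynomial decay for the $\mu$-average of the left-hand side of \eqref{eq:intro}. Logarithmic moduli of continuity appear there and in \cite{DKW23}. Exponential decay of $\E\,d(S_nx,S_ny)$ holds in all dimensions, with no moment condition, by P\'eneau's pivoting argument \cite{Pen24}. The Fourier scheme is Le Page's, and the centering of the cocycle is Gordin's method, as in \cite{BQ16a}. Norms depending on the frequency come from Dolgopyat \cite{Dol98}, and similar norms are used for local limit theorems in \cite{Haf26}. Our contribution is the estimate \eqref{eq:intro}, the semi-norm adapted to it, and the resulting short route to the theorems.

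\medskip

\noindent\textbf{Organization.} Section \ref{sec:prelim} contains the volume comparison. In Section \ref{sec:contraction} we prove \eqref{eq:intro} and define the semi-norm. Sections \ref{sec:perturbed} and \ref{sec:decay} estimate the iterates of the perturbed Markov operators. Theorems \ref{thm:LLT}, \ref{thm:coeff} and \ref{thm:BE} are proved in Sections \ref{sec:LLT}, \ref{sec:coeff} and \ref{sec:BE}.

\medskip

\noindent\textbf{Notations.} From now on $\mu$ is non-elementary with a finite second moment. We write $X\lesssim Y$ for $X\leq CY$, where $C$ may depend on $\mu$ and on data declared fixed. We put $\ell(g):=1+\log\|g\|$ and $\nu(u):=\int u\,\diff\nu$. The space of continuous complex functions on $\P^1$, with the norm $\|\cdot\|_\infty$, is denoted by $\Cc^0$.

\section{Preliminary results}\label{sec:prelim}

\subsection{The action on $\P^1$}
From the theory of random matrices we use only the existence and uniqueness of $\nu$ and Furstenberg's formula (see \cite{BL85})
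\begin{equation}\label{eq:furstenberg}
\gamma=\iint\sigma_g(x)\,\diff\mu(g)\,\diff\nu(x).
\end{equation}
The distance on $\P^1$ is
$$d([v],[w]):=\frac{|\det(v,w)|}{\|v\|\|w\|}\leq1.$$
It is half the chordal distance on the unit sphere of $\R^3$. Since $\|g^{-1}\|=\|g\|$, we have
$$|\sigma_g|\leq\log\|g\|\qquad\text{and}\qquad\|g\|^{-2}d(x,y)\leq d(gx,gy)\leq\|g\|^2d(x,y).$$
Sub-additivity gives $\E\log\|S_n\|\lesssim n$ and $\E\log^2\|S_n\|\lesssim n^2$.

Suppose that scalar multiples of matrices $M_k\in G$ converge to a matrix $\pi$ of rank one with kernel $z$. Then $\|\pi v\|=\|\pi\|\|v\|\,d([v],z)$ for $v\neq0$. Hence, for $x,y\neq z$,
\begin{equation}\label{eq:rank-one}
M_kx\to\operatorname{Im}\pi\qquad\text{and}\qquad\sigma(M_k,x)-\sigma(M_k,y)\to\log\frac{d(x,z)}{d(y,z)}.
\end{equation}

Let $\Gamma_n\subset\supp\mu^{*n}$ be the set of products of $n$ elements of $\supp\mu$, and let $\Gamma:=\bigcup_{n\geq0}\Gamma_n$. As $\Gamma$ is unbounded, we can fix $h_k\in\Gamma_{n_k}$ such that $\|h_k\|\to\infty$ and $h_k/\|h_k\|$ converges. The limit $\pi_0$ has norm one and determinant zero, so it has rank one.

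\begin{lemma}\label{lem:atoms}
The measure $\nu$ has no atoms. No probability measure on $\P^1$ is invariant under $\mu$-almost every $g$.
\end{lemma}

\begin{proof}
Suppose that $\nu$ has atoms, and let $F$ be the finite set of atoms of largest mass. The identity $\nu\{x\}=\int\nu\{g^{-1}x\}\,\diff\mu(g)$ gives $g^{-1}F=F$ for almost every $g$, hence for every $g\in\supp\mu$. This is excluded.

A probability measure invariant under almost every $g$ is stationary, so it is $\nu$. Its stabilizer is closed, so $(h_k)_*\nu=\nu$ for all $k$. But $(h_k)_*\nu$ tends to a Dirac mass by \eqref{eq:rank-one}, a contradiction.
\end{proof}

\subsection{A volume comparison}
What matters in the next lemma is the uniformity in $A$ and $B$.

\begin{lemma}\label{lem:volume}
There is $0<\rho<1$ such that $\E\|AS_nB\|^{-2}\lesssim\rho^n$ for all $A,B\in G$ and $n\geq0$.
\end{lemma}

\begin{proof}
Normalize the Lebesgue measure on $\C^2$ so that the unit ball $\B$ has volume one. This measure is $G$-invariant, so the operator $Tu:=\int u\circ g\,\diff\mu(g)$ has norm at most one on $L^2(\C^2)$.

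Suppose that its spectrum contains a number $\alpha$ of modulus one. Being on the boundary of the spectrum, $\alpha$ is an approximate eigenvalue: there are unit vectors $u_k$ with $Tu_k-\alpha u_k\to0$. Then
$$\int\|u_k\circ g-\alpha u_k\|_{L^2}^2\,\diff\mu(g)=2-2\operatorname{Re}\langle Tu_k,\alpha u_k\rangle\to0.$$
Along a subsequence, we get $|u_k|^2\circ g-|u_k|^2\to0$ in $L^1$ for almost every $g$. Project the probability measures $|u_k|^2\vol$ to $\P^1$. Any weak limit of the projections is invariant under almost every $g$, which contradicts Lemma \ref{lem:atoms}. Therefore $\|T^n\|\lesssim\rho^n$ for some $0<\rho<1$.

For $M\in G$, the set $M^{-1}\B$ is an ellipsoid with complex semi-axes $\|M\|$ and $\|M\|^{-1}$. Its intersection with $\B$ contains an ellipsoid with complex semi-axes $1$ and $\|M\|^{-1}$, whose volume is $\|M\|^{-2}$. Take $M=AS_nB$ and move this intersection by $B$. We obtain
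$$\E\|AS_nB\|^{-2}\leq\E\vol\big(B\B\cap S_n^{-1}A^{-1}\B\big)=\langle T^n\one_{A^{-1}\B},\one_{B\B}\rangle\leq\|T^n\|,$$
since both indicator functions are unit vectors.
\end{proof}

\section{Contraction and an adapted semi-norm}\label{sec:contraction}

For $x\neq y$ put $\omega(x,y):=(1+|\log d(x,y)|)^{-1/2}\leq1$.

\begin{proposition}\label{prop:contraction}
There is $0<\theta<1$ such that, for all $A\in G$, $x\neq y$ and $n\geq0$,
$$\E\,d(AS_nx,AS_ny)\lesssim\ell(A)\,\theta^n\,\omega(x,y).$$
\end{proposition}

\begin{proof}
Write $x=[v]$ and $y=[w]$ with $\|v\|=\|w\|$ and $\det(v,w)=1$. For $j\in\mathbb Z$, let $B_j\in G$ be the matrix with columns $e^jv$ and $e^{-j}w$. Given $M\in G$, let $j$ be an integer nearest to $\frac12\log(\|Mw\|/\|Mv\|)$. Then $|j|\leq\ell(M)$ and
$$\|MB_j\|^2\leq e^{2j}\|Mv\|^2+e^{-2j}\|Mw\|^2\leq(e+e^{-1})\|Mv\|\|Mw\|\leq\frac4{d(Mx,My)}.$$
Apply this to $M=AS_n$. For any $r>0$, Lemma \ref{lem:volume} and Markov's inequality give
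$$\E\,d(AS_nx,AS_ny)\leq4\sum_{|j|\leq\ell(A)+r}\E\|AS_nB_j\|^{-2}+\Prob(\log\|S_n\|>r)\lesssim(\ell(A)+r)\rho^n+\frac nr.$$
With $r=\rho^{-n/2}$, this becomes
\begin{equation}\label{eq:far}
\E\,d(AS_nx,AS_ny)\lesssim\ell(A)(n+1)\rho^{n/2}.
\end{equation}

Next, $\delta:=d(Mx,My)$ satisfies $|\log d(x,y)|\leq|\log\delta|+2\log\|M\|$ and $\delta(1+|\log\delta|)\leq1$. Hence $\delta\leq2\ell(M)\,\omega(x,y)^2$, and so
\begin{equation}\label{eq:near}
\E\,d(AS_nx,AS_ny)\lesssim\ell(A)(n+1)\,\omega(x,y)^2.
\end{equation}
The geometric mean of \eqref{eq:far} and \eqref{eq:near} gives the result with $\theta:=\rho^{1/5}$.
\end{proof}

For $u\in\Cc^0$ define
$$[u]:=\sup_{n\geq0}\ \sup_{x\neq y}\ \frac{\E|u(S_nx)-u(S_ny)|}{\theta^n\,\omega(x,y)}\in[0,\infty].$$
Taking $n=0$ shows that
\begin{equation}\label{eq:modulus}
|u(x)-u(y)|\leq[u]\,\omega(x,y)\leq[u].
\end{equation}
By Proposition \ref{prop:contraction} with $A={\rm id}$, every Lipschitz function has a finite semi-norm. The following lemma is the estimate \eqref{eq:intro}.

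\begin{lemma}\label{lem:sigma}
We have $[\sigma_g]\lesssim\ell(g)^2$ for all $g\in G$.
\end{lemma}

\begin{proof}
By the polar decomposition, $g=ke^{rH}$, where $k$ is unitary, $r=\log\|g\|$, and $H$ is hermitian with eigenvalues $\pm1$. Let $z$ be the eigenline of $H$ for $-1$. For $x=[v]$,
$$\frac{\diff}{\diff s}\log\|e^{sH}v\|=\frac{\langle He^{sH}v,e^{sH}v\rangle}{\|e^{sH}v\|^2}=2\,d(e^{sH}x,z)^2-1.$$
Integrating in $s$, we find
$$|\sigma_g(x)-\sigma_g(y)|\leq4\int_0^rd(e^{sH}x,e^{sH}y)\,\diff s.$$
Replace $(x,y)$ by $(S_nx,S_ny)$ and use Proposition \ref{prop:contraction} with $A=e^{sH}$. This gives $[\sigma_g]\lesssim\int_0^r(1+s)\,\diff s\leq\ell(g)^2$.
\end{proof}

\section{The perturbations $\oP_\xi$ of the Markov operator}\label{sec:perturbed}

For $\xi\in\R$ and $u\in\Cc^0$, set
$$\oP_\xi u(x):=\int e^{i\xi(\sigma_g(x)-\gamma)}u(gx)\,\diff\mu(g).$$
The Markov operator is $\oP:=\oP_0$. The cocycle relation gives
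$$\oP_\xi^nu(x)=\E\big(e^{i\xi(\sigma(S_n,x)-n\gamma)}u(S_nx)\big).$$
As operators on $\Cc^0$, they satisfy $\|\oP_\xi\|\leq1$ and $\|\oP_\xi-\oP_{\xi'}\|\lesssim|\xi-\xi'|$. In particular, $\|\oP_\xi^nu\|_\infty$ is non-increasing in $n$.

\begin{lemma}[Doeblin-Fortet inequality]\label{lem:DF}
There is $K>0$ such that, for all $\xi$, $u$ and $n$,
$$[\oP_\xi^nu]\leq\theta^n[u]+K|\xi|\,\|u\|_\infty.$$
\end{lemma}

\begin{proof}
We have
$$|\oP_\xi u(x)-\oP_\xi u(y)|\leq\int|u(gx)-u(gy)|\,\diff\mu(g)+|\xi|\,\|u\|_\infty\int|\sigma_g(x)-\sigma_g(y)|\,\diff\mu(g).$$
Replace $(x,y)$ by $(S_nx,S_ny)$ and take expectations. The first integral becomes $\E|u(S_{n+1}x)-u(S_{n+1}y)|$. The second is controlled by Lemma \ref{lem:sigma} and the second moment. Thus $[\oP_\xi u]\leq\theta[u]+C|\xi|\|u\|_\infty$. Iterating gives the lemma with $K=C/(1-\theta)$.
\end{proof}

Since $\nu(\oP^nu)=\nu(u)$, the case $\xi=0$ and \eqref{eq:modulus} give $\|\oP^nu-\nu(u)\|_\infty\leq\theta^n[u]$. Lipschitz functions are dense in $\Cc^0$, so
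\begin{equation}\label{eq:equi}
\|\oP^nu-\nu(u)\|_\infty\to0\qquad\text{for every }u\in\Cc^0.
\end{equation}

\subsection{Non-zero frequencies}
The next lemma is a form of the well-known non-arithmeticity of the norm cocycle; compare \cite[Chapter 17]{BQ16b}. On $\P^1$ it comes down to the fact that two distinct circles have at most two common points.

\begin{lemma}\label{lem:nonarith}
If $\xi\neq0$ and $u\in\Cc^0$ satisfies $\|u\|_\infty\leq1$, then $\|\oP_\xi^nu\|_\infty<1$ for some $n$.
\end{lemma}

\begin{proof}
Suppose that $u_n:=\oP_\xi^nu$ has norm one for all $n$. Letting $m\to\infty$ in $|u_{n+m}|\leq\oP^m|u_n|$ and using \eqref{eq:equi}, we get $\nu(|u_n|)=1$. Hence $|u_n|=1$ on $\Lambda:=\supp\nu$.

For $x\in\Lambda$, the number $u_n(x)$ is the $\mu^{*n}$-average of $e^{i\xi(\sigma_g(x)-n\gamma)}u(gx)$. This continuous function of $g$ has modulus at most one, so it equals $u_n(x)$ on $\Gamma_n$. Thus, for $x,y\in\Lambda$ and $g\in\Gamma_n$,
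\begin{equation}\label{eq:ratio}
|u(gx)|=|u(gy)|=1\qquad\text{and}\qquad\frac{u_n(x)}{u_n(y)}=e^{i\xi(\sigma_g(x)-\sigma_g(y))}\,\frac{u(gx)}{u(gy)}.
\end{equation}

Let $h_k$ and $\pi_0$ be as in Section \ref{sec:prelim}, and let $z:=\ker\pi_0$. The set $\{b^{-1}z:b\in\Gamma\}$ is stable under $g^{-1}$ for each $g\in\supp\mu$, so it is infinite. Choose $b_0,b_1,b_2\in\Gamma$ such that the points $z_j:=b_j^{-1}z$ are distinct. Then choose words $c_0,c_1,c_2\in\Gamma$ so that the three words $c_jb_j$ have the same length $m$.

The matrices $c_jh_kb_j$ lie in $\Gamma_{n_k+m}$. Divided by $\|h_k\|$, they converge to $c_j\pi_0b_j$, which has rank one and kernel $z_j$. For $x,y\in\Lambda':=\Lambda\setminus\{z_0,z_1,z_2\}$, we deduce from \eqref{eq:rank-one} and \eqref{eq:ratio} that
$$\lim_{k\to\infty}\frac{u_{n_k+m}(x)}{u_{n_k+m}(y)}=\Big(\frac{d(x,z_j)}{d(y,z_j)}\Big)^{i\xi}\qquad\text{for }j=0,1,2.$$
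The left-hand side does not depend on $j$. Hence $\big(d(x,z_j)/d(x,z_0)\big)^{i\xi}$ is constant on $\Lambda'$, and $d(x,z_j)/d(x,z_0)$ takes only countably many values there.

In an affine coordinate with $z_0=\infty$, this ratio is a constant multiple of $|x-z_j|$ for $j=1,2$. A circle centered at $z_1$ meets a circle centered at $z_2$ in at most two points. So $\Lambda$ is countable, which contradicts Lemma \ref{lem:atoms}.
\end{proof}

\subsection{Small frequencies}
The identity $\oP_\xi^m-\oP^m=\sum_{j<m}\oP_\xi^{m-1-j}(\oP_\xi-\oP)\oP^j$ shows that
\begin{equation}\label{eq:telescope}
\|\oP_\xi^nu\|_\infty\leq\|\oP^mu\|_\infty+C|\xi|\sum_{j<m}\|\oP^ju\|_\infty\qquad\text{for }n\geq m.
\end{equation}
We use this to prove the Central Limit Theorem in the following form.

\begin{proposition}\label{prop:CLT}
There is $a>0$ such that, with $\lambda_\xi:=e^{-a^2\xi^2/2}$, we have for all $u\in\Cc^0$ and $R>0$
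$$\lim_{n\to\infty}\ \sup_{|\xi|\leq R/\sqrt n}\big\|\oP_\xi^nu-\lambda_\xi^n\,\nu(u)\big\|_\infty=0.$$
\end{proposition}

\begin{proof}
When $\nu(u)=0$, let $n\to\infty$ and then $m\to\infty$ in \eqref{eq:telescope}, and use \eqref{eq:equi}. It remains to treat $u=\one$.

The function $\bar\sigma:=\int\sigma_g\,\diff\mu(g)-\gamma$ has $[\bar\sigma]<\infty$ by Lemma \ref{lem:sigma}, and $\nu(\bar\sigma)=0$ by \eqref{eq:furstenberg}. So the series $\psi:=\sum_{n\geq0}\oP^n\bar\sigma$ converges uniformly, $[\psi]<\infty$, and $\psi-\oP\psi=\bar\sigma$. Put
$$\tau_g(x):=\sigma_g(x)-\gamma+\psi(gx)-\psi(x).$$
Then $|\tau_g|\lesssim\ell(g)$ and $\int\tau_g(x)\,\diff\mu(g)=0$ for every $x$. Define $a\geq0$ and $q\in\Cc^0$ by
$$a^2:=\iint\tau_g(x)^2\,\diff\mu(g)\,\diff\nu(x),\qquad q(x):=\int\tau_g(x)^2\,\diff\mu(g)-a^2,$$
so that $\nu(q)=0$. By the definition of $\tau_g$,
\begin{equation}\label{eq:conj}
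\oP_\xi e^{i\xi\psi}=e^{i\xi\psi}\int e^{i\xi\tau_g}\,\diff\mu(g).
\end{equation}
If $a$ were zero, we would have $\oP_1e^{i\psi}=e^{i\psi}$ almost everywhere for $\nu$. By stationarity, the same would hold for every $\oP_1^n$, contrary to Lemma \ref{lem:nonarith}. Hence $a>0$.

For $|\xi|\leq1$ let $\eta(\xi):=\int\ell(g)^2\min(1,|\xi|\ell(g))\,\diff\mu(g)$. Then $\eta(\xi)\geq|\xi|$, and $\eta(\xi)\to0$ as $\xi\to0$. From \eqref{eq:conj} and the bound $|e^{is}-1-is+s^2/2|\leq\min(s^2,|s|^3)$ we get, uniformly on $\P^1$,
$$(\oP_\xi-\lambda_\xi)e^{i\xi\psi}=-\tfrac12\xi^2q+O\big(\xi^2\eta(\xi)\big).$$
Apply $\sum_{k<n}\lambda_\xi^{n-1-k}\oP_\xi^k$ to both sides. The left-hand side becomes $(\oP_\xi^n-\lambda_\xi^n)e^{i\xi\psi}$. As $e^{i\xi\psi}=\one+O(|\xi|)$, we obtain
\begin{equation}\label{eq:CLT-error}
\|\oP_\xi^n\one-\lambda_\xi^n\|_\infty\lesssim|\xi|+n\xi^2\eta(\xi)+\xi^2\sum_{k<n}\|\oP_\xi^kq\|_\infty.
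\end{equation}
Take the supremum over $|\xi|\leq R/\sqrt n$ and let $n\to\infty$. The first two terms tend to zero. By \eqref{eq:telescope}, the upper limit of the third is at most $R^2\|\oP^mq\|_\infty$ for every $m$, so it is zero by \eqref{eq:equi}.
\end{proof}

\section{Decay of the iterates of $\oP_\xi$}\label{sec:decay}

The following bound replaces the spectral analysis of $\oP_\xi$, both near zero and away from it.

\begin{proposition}\label{prop:decay}
Fix $R\geq1$. There is $c>0$ such that, for $|\xi|\leq R$, $n\geq0$ and $u\in\Cc^0$,
$$\|\oP_\xi^nu\|_\infty\lesssim e^{-cn\xi^2}\big(\|u\|_\infty+\theta^{n/3}[u]\big).$$
\end{proposition}

\begin{proof}
For $\xi\neq0$, consider the norm
$$\|u\|_\xi:=\max\Big(\|u\|_\infty,\frac{[u]}{2K|\xi|}\Big).$$
We claim that there is $\kappa<1$ with the following property. For each $0<|\xi|\leq R$, some integer $1\leq N\lesssim\xi^{-2}$ satisfies $\|\oP_\xi^Nu\|_\xi\leq\kappa$ for all $u$ with $\|u\|_\xi\leq1$.

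For such $u$, Lemma \ref{lem:DF} gives $[\oP_\xi^Nu]/(2K|\xi|)\leq\theta^N+\frac12$. This is at most $\frac34$ once $\theta^N\leq\frac14$, so we only need to bound $\|\oP_\xi^Nu\|_\infty$.

\smallskip

\noindent\textbf{Case 1:} $\xi$ is small. Take $N:=\lceil\xi^{-2}\rceil$. By \eqref{eq:modulus}, $u$ is within $2K|\xi|$ of a constant of modulus at most one. So
$$\|\oP_\xi^Nu\|_\infty\leq\|\oP_\xi^N\one\|_\infty+2K|\xi|.$$
By Proposition \ref{prop:CLT}, the right-hand side tends to $e^{-a^2/2}<1$ as $\xi\to0$. This proves the claim for $0<|\xi|\leq\xi_0$, with some $\xi_0>0$.

\smallskip

\noindent\textbf{Case 2:} $\xi_0\leq|\xi|\leq R$. Consider the pairs $(\xi,u)$ with $\xi$ in this range, $\|u\|_\infty\leq1$, and $|u(x)-u(y)|\leq2KR\,\omega(x,y)$ for all $x\neq y$. They include those with $\|u\|_\xi\leq1$, and they form a compact subset of $\R\times\Cc^0$ by the Arzel\`a-Ascoli theorem. The open sets $\{(\xi,u):\|\oP_\xi^Nu\|_\infty<1\}$ increase with $N$, and they cover this compact set by Lemma \ref{lem:nonarith}. Hence, for one large $N$, the maximum of $\|\oP_\xi^Nu\|_\infty$ over it is less than one. The claim follows.

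\smallskip

Iterating the claim, we find $c>0$ such that
\begin{equation}\label{eq:xi-norm}
\|\oP_\xi^nu\|_\infty\leq\kappa^{\lfloor n/N\rfloor}\|u\|_\xi\lesssim e^{-2cn\xi^2}\|u\|_\xi.
\end{equation}
The proposition is trivial when $n\xi^2\leq1$. Otherwise $1/|\xi|\leq\sqrt n$, and for $m:=\lceil n/2\rceil$ Lemma \ref{lem:DF} gives
$$\|\oP_\xi^mu\|_\xi\lesssim\|u\|_\infty+\sqrt n\,\theta^{n/2}[u]\lesssim\|u\|_\infty+\theta^{n/3}[u].$$
To conclude, apply \eqref{eq:xi-norm} to $\oP_\xi^mu$, with $n-m$ in place of $n$.
\end{proof}

\section{LLT for the norm cocycle}\label{sec:LLT}

Let $\Hc$ be the space of continuous integrable functions $F$ on $\R$ whose Fourier transform $\widehat F(\xi):=\int F(s)e^{-is\xi}\,\diff s$ has compact support. Such functions are bounded and Lipschitz. By a \textit{test function} we mean a product $f(s,z)=F(s)\varphi(z)$ with $F\in\Hc$ and $\varphi$ Lipschitz on $\P^1$. The following reduction is classical; compare \cite[Chapter 10]{Bre68}.

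\begin{lemma}\label{lem:test}
Let $\oA_n$ be finite positive measures on $\R\times\P^1$, and let $\beta\geq0$. If $\oA_n(f)\to\beta\int f\,\diff s\,\diff\nu$ for all test functions, then the same holds for all compactly supported continuous $f$.
\end{lemma}

\begin{proof}
The function $F_0(s):=\big(\frac{\sin s}s\big)^2+\big(\frac{\sin(s+1)}{s+1}\big)^2$ is strictly positive and belongs to $\Hc$. View $\R\times\P^1$ as a closed subset of $\R\times\R^3$. The product of $F_0$ with a character of $\R^4$ is a test function. By L\'evy's continuity theorem, the finite measures $F_0\,\oA_n$ converge weakly to $\beta F_0\,\diff s\,\diff\nu$. Now integrate $f/F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLT}]
Let $a$ be given by Proposition \ref{prop:CLT}. It suffices to prove the convergence along an arbitrary sequence $(t_n,x_n)$. Passing to subsequences, we may assume that $e^{-t_n^2/(2a^2n)}$ has a limit $\beta$. Define
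$$\oA_n(f):=\sqrt{2\pi n}\,a\,\E f\big(t_n+\sigma(S_n,x_n)-n\gamma,S_nx_n\big).$$
We must show that $\oA_n(f)\to\beta\int f\,\diff s\,\diff\nu$. By Lemma \ref{lem:test}, we may assume that $f=F\varphi$ is a test function. Fourier inversion and the substitution $\xi=\zeta/\sqrt n$ give
\begin{equation}\label{eq:fourier}
\oA_n(f)=\frac a{\sqrt{2\pi}}\int_\R e^{i\zeta t_n/\sqrt n}\ \widehat F(\zeta/\sqrt n)\ \oP^n_{\zeta/\sqrt n}\varphi(x_n)\,\diff\zeta.
\end{equation}
By Proposition \ref{prop:CLT}, the function $\widehat F(\zeta/\sqrt n)\,\oP^n_{\zeta/\sqrt n}\varphi(x_n)$ converges pointwise to $\widehat F(0)\nu(\varphi)e^{-a^2\zeta^2/2}$. Since $\widehat F$ has compact support, Proposition \ref{prop:decay} bounds it by a constant times $e^{-c\zeta^2}$. So the convergence holds in $L^1(\R)$, and
$$\oA_n(f)=\widehat F(0)\nu(\varphi)\,\frac a{\sqrt{2\pi}}\int_\R e^{i\zeta t_n/\sqrt n}e^{-a^2\zeta^2/2}\,\diff\zeta+o(1)=e^{-\frac{t_n^2}{2a^2n}}\int f\,\diff s\,\diff\nu+o(1).$$
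This proves the theorem.
\end{proof}

\section{LLT for the matrix coefficients}\label{sec:coeff}

Let $x:=[v]$ and let $y$ be the line orthogonal to $w$. As in \cite{DKW23}, we start from the identity
$$Z_n(v,w)=\sigma(S_n,x)+\log d(S_nx,y).$$
All estimates below are uniform in $x$ and $y$.

We truncate the singular term using the cocycle itself. Let $H$ be the hermitian matrix equal to $-1$ on $y$ and to $1$ on $[w]$. For $s\geq1$ and $z\in\P^1$, put
$$L_s(z):=\sigma(e^{sH},z)-s=\tfrac12\log\big(\delta^2+e^{-4s}(1-\delta^2)\big),\qquad\text{where }\delta:=d(z,y).$$
This formula and Lemma \ref{lem:sigma} give
\begin{equation}\label{eq:L}
\max(\log\delta,-2s)\leq L_s(z)\leq0\qquad\text{and}\qquad[L_s]\lesssim s^2.
\end{equation}

We need a crude tail bound. Sharper ones are proved in \cite{Pen24}.

\begin{lemma}\label{lem:tail}
For $0<s\leq n^4$ we have $\Prob\big(d(S_nx,y)\leq e^{-s}\big)\lesssim s^{-3/2}$.
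\end{lemma}

\begin{proof}
We may assume that $s\geq4$. Let $m:=\lceil s^{1/4}\rceil\leq n$. After conditioning on the first $n-m$ steps, it suffices to treat $S_mx$ for an arbitrary $x$.

Let $x'$ be orthogonal to $x$. Suppose that $d(S_mx,y)\leq e^{-s}$ and $\log\|S_m\|\leq s/8$. Then $d(S_mx,S_mx')\geq e^{-s/4}$, so $d(S_mx',y)\geq e^{-s/4}-e^{-s}\geq e^{-s/2}$. It follows that
$$L_s(S_mx')-L_s(S_mx)\geq-\tfrac s2+s-\tfrac12\log2\geq1.$$
By Markov's inequality,
$$\Prob\big(d(S_mx,y)\leq e^{-s}\big)\leq\theta^m[L_s]+\Prob(\log\|S_m\|>s/8)\lesssim s^2\theta^m+m^2s^{-2}\lesssim s^{-3/2},$$
as required.
\end{proof}

Set $Y_n:=\sigma(S_n,x)+L_n(S_nx)$. When $\delta\geq e^{-n}$ we have $0\leq L_n(z)-\log\delta\leq e^{-2n}$. So Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:YZ}
\Prob\big(|Y_n-Z_n(v,w)|>e^{-2n}\big)\lesssim n^{-3/2}.
\end{equation}
Note also that $\E\big(e^{i\xi(Y_n-n\gamma)}\varphi(S_nx)\big)=\oP_\xi^n(e^{i\xi L_n}\varphi)(x)$.

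\begin{lemma}\label{lem:compare}
Fix $R\geq1$ and a Lipschitz function $\varphi$. There is $c'>0$ such that, for $|\xi|\leq R$ and $n\geq1$,
$$\big\|\oP_\xi^n(e^{i\xi L_n}\varphi)-\oP_\xi^n\varphi\big\|_\infty\lesssim|\xi|\,e^{-c'n\xi^2}.$$
\end{lemma}

\begin{proof}
Let $u:=(e^{i\xi L_n}-1)\varphi$. By \eqref{eq:L}, we have $\|u\|_\infty\lesssim n|\xi|$ and
$$[u]\leq|\xi|\,[L_n]\,\|\varphi\|_\infty+|\xi|\,\|L_n\|_\infty[\varphi]\lesssim n^2|\xi|.$$
In particular, we may assume that $n\geq4$. Then $m:=\lceil n/2\rceil$ satisfies $2n\leq m^4$. From \eqref{eq:L} and Lemma \ref{lem:tail},
$$\E|L_n(S_mx)|\leq\int_0^{2n}\Prob\big(d(S_mx,y)\leq e^{-s}\big)\,\diff s\lesssim1.$$
Hence $\|\oP_\xi^mu\|_\infty\lesssim|\xi|$, while $[\oP_\xi^mu]\lesssim n^2|\xi|$ by Lemma \ref{lem:DF}. Apply Proposition \ref{prop:decay} to $\oP_\xi^mu$, with $n-m$ in place of $n$. The lemma follows because $n^2\theta^{(n-m)/3}$ is bounded.
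\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
Take arbitrary sequences $t_n,v_n,w_n$ and put $x_n:=[v_n]$. Define $\beta$ and $\oA_n$ as in the proof of Theorem \ref{thm:LLT}, and let $f$ be a test function.

Replace $\sigma(S_n,x_n)$ by $Y_n$ in the definition of $\oA_n(f)$. By \eqref{eq:fourier} and Lemma \ref{lem:compare}, the value changes by at most a constant times $n^{-1/2}\int|\zeta|e^{-c'\zeta^2}\diff\zeta$. Then replace $Y_n$ by $Z_n(v_n,w_n)$. As $f$ is bounded and Lipschitz, \eqref{eq:YZ} shows that the value changes by $O\big(\sqrt n\,(e^{-2n}+n^{-3/2})\big)$.

Both errors tend to zero, so the limit is still $\beta\int f\,\diff s\,\diff\nu$. Lemma \ref{lem:test} completes the proof.
\end{proof}

\section{Berry-Esseen bounds}\label{sec:BE}

In this section $\mu$ has a finite third moment. We keep the notation of the proof of Proposition \ref{prop:CLT}.

\begin{lemma}\label{lem:BE}
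There is $c''>0$ such that $\|\oP_\xi^n\one-\lambda_\xi^n\|_\infty\lesssim|\xi|\,e^{-c''n\xi^2}$ for $|\xi|\leq1$ and $n\geq0$.
\end{lemma}

\begin{proof}
For $x,y\in\P^1$, let $U:=\tau_{g_{n+1}}(S_nx)$ and $V:=\tau_{g_{n+1}}(S_ny)$. Lemma \ref{lem:sigma} and the bound $[\psi]<\infty$ give $\E|U-V|\lesssim\theta^n$. Also $|U^2-V^2|\lesssim\ell(g_{n+1})^{3/2}|U-V|^{1/2}$. By the Cauchy-Schwarz inequality,
$$|\oP^nq(x)-\oP^nq(y)|\leq\E|U^2-V^2|\lesssim\theta^{n/2}.$$
Since $\nu(q)=0$, we get $\|\oP^nq\|_\infty\lesssim\theta^{n/2}$. Then \eqref{eq:telescope} gives $\|\oP_\xi^kq\|_\infty\lesssim\theta^{k/2}+|\xi|$. Moreover $\eta(\xi)\lesssim|\xi|$. By \eqref{eq:CLT-error} and Lemma \ref{lem:DF}, the function $D_n:=\oP_\xi^n\one-\lambda_\xi^n$ therefore satisfies
$$\|D_n\|_\infty\lesssim|\xi|(1+n\xi^2)\qquad\text{and}\qquad[D_n]\leq K|\xi|.$$
With $m:=\lceil n/2\rceil$, write $D_n=\oP_\xi^{n-m}D_m+\lambda_\xi^mD_{n-m}$. Proposition \ref{prop:decay} now gives
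$$\|D_n\|_\infty\lesssim|\xi|(1+n\xi^2)\big(e^{-cn\xi^2/2}+e^{-a^2n\xi^2/4}\big),$$
which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
Let $\Phi$ be the distribution function of the centered normal law of variance $a^2$. Esseen's inequality \cite[Chapter V]{Pet75} states that, for any real random variable $X$ and any $r>0$,
$$\sup_{b\in\R}|\Prob(X\leq b)-\Phi(b)|\lesssim\int_{-r}^r\big|\E e^{i\zeta X}-e^{-a^2\zeta^2/2}\big|\,\frac{\diff\zeta}{|\zeta|}+\frac1r,$$
with a constant depending only on $a$.

Take $r=\sqrt n$, and let $X$ be $(\sigma(S_n,x)-n\gamma)/\sqrt n$ or $(Y_n-n\gamma)/\sqrt n$. Use Lemma \ref{lem:BE} with $\xi=\zeta/\sqrt n$, and in the second case also Lemma \ref{lem:compare} with $\varphi=\one$. They show that the right-hand side is $O(n^{-1/2})$.

Since $\Phi$ is Lipschitz, \eqref{eq:YZ} transfers the bound from $Y_n$ to $Z_n(v,w)$. This proves the theorem for $J=(-\infty,b]$. General intervals follow by taking monotone limits and differences.
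\end{proof}

\begin{thebibliography}{CSXZ26}

\bibitem[BM26]{BM26}
Pablo G. Barrientos and Dominique Malicet.
\newblock Limit theorems for random matrix products with a simple top Lyapunov exponent.
\newblock {\tt arXiv:2610.12678}, 2026.

\bibitem[BB25]{BB25}
Oren Becker and Emmanuel Breuillard.
\newblock Uniform spectral gaps, non-abelian Littlewood-Offord and anti-concentration for random walks.
\newblock {\tt arXiv:2512.15364}, 2025.

\bibitem[BG06]{BG06}
Bachir Bekka and Yves Guivarc'h.
\newblock A spectral gap property for random walks under unitary representations.
\newblock {\em Geom. Dedicata}, 118:141--155, 2006.

\bibitem[BQ16a]{BQ16a}
Yves Benoist and Jean-Fran\c{c}ois Quint.
\newblock Central limit theorem for linear groups.
\newblock {\em Ann. Probab.}, 44(2):1308--1340, 2016.

\bibitem[BQ16b]{BQ16b}
Yves Benoist and Jean-Fran\c{c}ois Quint.
\newblock {\em Random walks on reductive groups}.
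\newblock Springer, Cham, 2016.

\bibitem[BL85]{BL85}
Philippe Bougerol and Jean Lacroix.
\newblock {\em Products of random matrices with applications to Schr\"odinger operators}.
\newblock Birkh\"auser, Boston, 1985.

\bibitem[Bre68]{Bre68}
Leo Breiman.
\newblock {\em Probability}.
\newblock Addison-Wesley, Reading, 1968.

\bibitem[CSXZ26]{CSXZ26}
Zhi-Jun Cai, Qi-Man Shao, Hui Xiao, and Zhuo-Song Zhang.
\newblock Berry-Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment.
\newblock {\tt arXiv:2610.33342}, 2026.

\bibitem[CDJ17]{CDJ17}
Christophe Cuny, J\'er\^ome Dedecker, and Christophe Jan.
\newblock Limit theorems for the left random walk on ${\rm GL}_d(\R)$.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53(4):1839--1865, 2017.

\bibitem[DKW21]{DKW21}
Tien-Cuong Dinh, Lucas Kaufmann, and Hao Wu.
\newblock Products of random matrices: a dynamical point of view.
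\newblock {\em Pure Appl. Math. Q.}, 17(3):933--969, 2021.

\bibitem[DKW23]{DKW23}
Tien-Cuong Dinh, Lucas Kaufmann, and Hao Wu.
\newblock Random walks on $\SL_2(\C)$: spectral gap and limit theorems.
\newblock {\em Probab. Theory Related Fields}, 186:877--955, 2023. {\tt arXiv:2106.04019}.

\bibitem[Dol98]{Dol98}
Dmitry Dolgopyat.
\newblock On decay of correlations in Anosov flows.
\newblock {\em Ann. of Math. (2)}, 147(2):357--390, 1998.

\bibitem[Fur63]{Fur63}
Harry Furstenberg.
\newblock Noncommuting random products.
\newblock {\em Trans. Amer. Math. Soc.}, 108:377--428, 1963.

\bibitem[GQX26]{GQX26}
Ion Grama, Jean-Fran\c{c}ois Quint, and Hui Xiao.
\newblock Local limit theorem for the operator norm of products of random matrices.
\newblock {\tt arXiv:2607.19873}, 2026.

\bibitem[Haf26]{Haf26}
Yeor Hafouta.
\newblock Local limit theorem and Edgeworth expansions for inhomogeneous random walks on $GL(d,\R)$.
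\newblock {\tt arXiv:2608.02897}, 2026.

\bibitem[LP82]{LP82}
\'Emile Le~Page.
\newblock Th\'eor\`emes limites pour les produits de matrices al\'eatoires.
\newblock In {\em Probability measures on groups (Oberwolfach, 1981)}, volume 928 of {\em Lecture Notes in Math.}, pages 258--303. Springer, Berlin, 1982.

\bibitem[P\'en24]{Pen24}
Axel P\'eneau.
\newblock Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions.
\newblock {\tt arXiv:2408.11474}, 2024.

\bibitem[Pet75]{Pet75}
Valentin V. Petrov.
\newblock {\em Sums of independent random variables}.
\newblock Springer, New York, 1975.

\end{thebibliography}

\end{document}
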